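\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,indentfirst}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\sto}{\rightsquigarrow}

\begin{document}
\title{Stochastic reaction-diffusion equations with logarithmic drifts driven by critical space-time white noise in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study positive solutions of
\[
\partial_tu=\tfrac12\Delta u+b(u)+\sqrt\beta\,u\,\dot W,\qquad t>0,\ x\in\R^2,
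\]
where $\dot W$ is space-time white noise and $b(u)$ behaves like $\lambda u\log u$ at infinity. When $b=0$, the noise is mollified and $\beta$ is tuned to the critical window, the solutions converge to the critical stochastic heat flow. This is a singular random measure, on which $b$ cannot be evaluated. We prove that, after one linear counterterm is subtracted, the solutions of the nonlinear equation also converge, globally in time. The initial value ranges over a class of measures containing all nonnegative functions in $L^2(\R^2)$. The limit is a Markov flow determined by the stochastic heat flow, and it uniquely solves a renormalized equation. It depends on $b$ only through $\lambda$, and it is nonlinear exactly when $\lambda\ne0$. The proof rests on a first moment smoothing estimate for the random heat kernel and on exponential moment estimates along the size-biased polymer.
\end{abstract}

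\section{Introduction}
The subject of this paper is the stochastic partial differential equation
\begin{align}\label{spde}
\begin{cases}
\partial_tu(t,x)=\frac12\Delta u(t,x)+b(u(t,x))+\sqrt\beta\,u(t,x)\dot W(t,x),\quad t>0,\ x\in\R^2,\\
u(0,x)=u_0(x)\ge0.
\end{cases}
\end{align}
Here $\dot W$ is space-time white noise, and the model drift is $b(u)=\lambda u\log u$ with $\lambda\in\R$. For this drift, $h=\log u$ formally solves the KPZ equation with the mass term $\lambda h$.

In one space dimension, logarithmic drifts lie at the border between global existence and blow-up. In \cite{FG} it was shown that additive white noise forces blow-up for drifts like $u(\log u)^{1+\alpha}$, $\alpha>0$. In \cite{DKZ}, Dalang, Khoshnevisan and Zhang proved global existence on $[0,1]$ for drifts of order $|u|\log|u|$, and asked about well-posedness in $L^2$. Shang, Wang and Zhang \cite{SWZ} answered this question for log-Lipschitz drifts and sublinear noise coefficients; see also \cite{FKN}. On the real line, global well-posedness was obtained in \cite{SZ} for bounded noise coefficients, and in \cite{JO} for a class that includes linear ones. In higher dimensions, results such as \cite{CFHS} require noise that is coloured in space. In all these works the solution is a function. With white noise in dimension two, function-valued solutions are not available.

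The linear equation in the plane is scaling critical. One mollifies the noise at scale $\e$ and takes $\beta$ of order $1/|\log\e|$. In \cite{CSZ17} a phase transition was found at $\beta|\log\e|=2\pi$. The critical window around this value was first studied in \cite{BC}. Its scaling limit, the \emph{critical stochastic heat flow} (SHF), was constructed by Caravenna, Sun and Zygouras \cite{CSZ23}, and Tsai \cite{Ts} proved that the mollified equation converges to it. The associated polymer measure was built in \cite{CM}. In \cite{CSZ25} the SHF was shown to be singular with respect to Lebesgue measure.

Less is known about nonlinear equations. Nonlinear noise coefficients were treated in \cite{DG} below the critical point. The universality theorem of \cite{DHP} concerns linear flows. In \cite{KPZ} the critical KPZ process was constructed as a renormalized logarithm of the SHF, and in \cite{NQ} the same field was obtained from non-quadratic growth equations. In these critical results the limit is the linear flow or its logarithm. To our knowledge, no limit with a nonlinear reaction term was known in the critical window.

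We construct such a limit. With one linear counterterm, the mollified versions of \eqref{spde} converge in the critical window, for all times (Theorem \ref{main1}). The limit is the unique solution of a renormalized equation written in terms of the SHF alone (Theorem \ref{main2}). Within the class of drifts considered, only the coefficient of $u\log u$ at infinity survives. Thus the nonlinearity that is borderline for blow-up in dimension one is selected by renormalization in dimension two.

There are two difficulties. First, in $u\log u$ the logarithm is integrated against the singular measure $u$, on which it tends to $+\infty$. In \cite{KPZ} it is integrated against Lebesgue measure, on which it tends to $-\infty$, so that construction does not define our drift. Second, the moment formulas on which the linear theory rests are lost.

We divide $u$ by the linear solution and follow the quotient along the size-biased polymer. Along this path the logarithm of the linear solution is a sum over dyadic time scales, and each term has finite range of dependence. Its time integral therefore concentrates, and its mean is the counterterm. To control the terms we show that the point-to-point kernel has a bounded \emph{first} moment in every negative Sobolev space, although its second moment diverges. To pass to the limit we show that a quotient of two linear solutions has no microscopic oscillations.

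Several tools are borrowed. The resolvent analysis in Lemma \ref{second} is that of planar point interactions \cite{AGHH,BC}. The self-improvement in Lemma \ref{smooth} is modelled on Coulhon's extrapolation argument \cite{Co}. Size-biasing is standard for directed polymers \cite{Bi}. The convexity argument in Lemma \ref{gronwall} comes from quadratic backward equations \cite{BH}.

Section 2 contains the hypotheses and the results. Section 3 gives a Gronwall-type lemma and the estimates for the linear equation. The a priori estimates are in Section 4. Convergence is proved in Section 5 and uniqueness in Section 6. The Appendix treats the equation with $\e$ fixed.

Constants. The letters $C,c$ stand for positive constants that may vary between occurrences. They may depend on the mollifier $\varphi$ and the parameter $\theta$ introduced below, but not on $\e$, which is always taken small. Further dependence is shown by subscripts.

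\section{Statement of main results}
Fix $\theta\in\R$ and an even probability density $\varphi\in C_c^\infty(\R^2)$. Put $\varphi_\e=\e^{-2}\varphi(\cdot/\e)$, $R=\varphi*\varphi$, $R_\e=\varphi_\e*\varphi_\e$, and
\begin{gather*}
W_\e(t,x)=\int_0^t\!\int\varphi_\e(x-y)W(ds,dy),\\
\beta_\e=\frac{2\pi}{|\log\e|}+\frac{\pi}{|\log\e|^2}\Big(\theta-2\log2+2\gamma_E+2\iint R(x)R(y)\log|x-y|\,dxdy\Big),
\end{gather*}
where $\gamma_E$ is Euler's constant. We write $P_t$ for the heat semigroup of $\frac12\Delta$ and $p_t$ for its kernel.

Let $Z^\e_{s,t}(x,y)$ be the fundamental solution of $dz=\frac12\Delta z\,dt+\sqrt{\beta_\e}\,z\,dW_\e$. Kernels act on measures from the right: $\rho Z^\e_{s,t}(y)=\int\rho(dx)Z^\e_{s,t}(x,y)$, and $\rho Z^\e_{s,t}\nu$ is the integral of this function against $\nu$. A function is identified with the measure of which it is the density. Set
\[
S^{\e,\delta}_t=1Z^\e_{t-\delta,t},\qquad c_\e(\delta)=\E\,b\big(S^{\e,\delta}_\delta(0)\big),\qquad c_\e=c_\e(1).
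\]
The regularized equation is
\begin{align}\label{reg}
du^\e=\big[\tfrac12\Delta u^\e+b(u^\e)-c_\e u^\e\big]dt+\sqrt{\beta_\e}\,u^\e\,dW_\e .
\end{align}

Let $\M_+(\R^d)$ be the space of nonnegative Radon measures with the vague topology. We use three known facts.

\smallskip
\noindent(F1) \cite{Ts}. The measures $Z^\e_{s,t}(x,y)dxdy$ converge in law in $C(\{0\le s\le t\},\M_+(\R^4))$ to the SHF $Z$, whose law depends only on $\theta$.

\noindent(F2) \cite[Theorem 2.15]{CSZ17}. If $\beta_\e$ is replaced by $2\pi\hat\beta^2/|\log\e|$ with $0<\hat\beta<1$, then $\log S^{\e,\delta}_\delta(0)$ converges in law to a normal variable with mean $-\varsigma^2/2$ and variance $\varsigma^2=-\log(1-\hat\beta^2)$.

\noindent(F3) \cite{CSZ25}. The measure $S_t^\delta=Z_{t-\delta,t}(\R^2\times\cdot\,)$ is a.s.\ singular with respect to Lebesgue measure.
\smallskip

For a signed measure $\rho$, let $|\rho|$ be its total variation norm and put
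\[
\|\rho\|_\sigma^2=\int|\hat\rho(\zeta)|^2(1+|\zeta|^2)^{-\sigma}d\zeta,\qquad\|\rho\|=\|\rho\|_{1/4}.
\]
So $\|\cdot\|_\sigma$ is the norm of $H^{-\sigma}$. With $Q_k=k+[0,1)^2$, the state space is
\[
\M=\{\mu\in\M_+(\R^2):[\mu]_a<\infty\text{ for some }a\ge1\},\qquad[\mu]_a=\sup_{k\in\mathbb Z^2}e^{-a|k|}\|\mathbf 1_{Q_k}\mu\|.
\]
It contains the nonnegative functions in $L^2(\R^2)$ and in $L^\infty(\R^2)$. We say that $\mu_n\to\mu$ in $\M$ if $\mu_n\to\mu$ vaguely and $\sup_n[\mu_n]_a<\infty$ for some $a$.

Let $\mathcal C$ be the set of continuous $v>0$ with $\sup_x|\log v(x)|/(1+|x|)<\infty$. Every $\mu\in\M$ is the limit in $\M$ of $\mu*\varphi_\e+\e\in\mathcal C$.

To write the limiting equation, let $M_t(dX)$ be the polymer measure of the SHF on $C([0,t],\R^2)$ with initial measure $\mu$. Its finite-dimensional marginals are products of the kernels $Z$; see \cite{CM} and Lemma \ref{polymer}. Its marginal at time $t$ is the linear solution $z_t=\mu Z_{0,t}$. Lemma \ref{cond} shows that $z_t\ll S^\delta_t$ for $2\delta\le t\le1$, and that
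\[
\kappa(\delta)=\E\int_{Q_0}\log\frac{dS^1_1}{dS^\delta_1}\,dS^1_1
\]
is finite for $\delta\le1/2$. As $\delta\to0$, $S^\delta_t$ approaches Lebesgue measure. We use the density with respect to $S_t^\delta$ in place of the missing Lebesgue density.

\begin{Definition}\label{def}
Let $\mu\in\M$, $\lambda\in\R$ and $T\le1$. A jointly measurable measure-valued process $(u_t)_{t\le T}$, adapted to $Z$, is a renormalized solution with drift $\lambda u\log u$ and initial value $\mu$ if the following hold.

(i) $u_t=w_tz_t$ with $w_t>0$, and $\sup_{t\le T}\E\int(w_t^2+w_t^{-2})e^{-a|x|}z_t(dx)<\infty$ for some $a$.

(ii) For every $t\le T$ and $\phi\in C_c(\R^2)$, almost surely,
\begin{align}\label{limit}
u_t(\phi)=\int\phi(X_t)\exp\Big\{\lambda\lim_{\delta\to0}\int_{2\delta\wedge t}^t\Big[\log\frac{du_s}{dS^\delta_s}(X_s)-\kappa(\delta)\Big]ds\Big\}M_t(dX).
\end{align}
The limit is taken in measure with respect to $|\phi(X_t)|M_t(dX)\PP(d\omega)$.
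\end{Definition}

Write $b(u)=uf(\log u)$ for $u>0$. Our hypotheses are as follows.

\smallskip
\noindent(H1). There is $L\ge1$ such that $|f(h)-f(h')|\le L|h-h'|$ for all $h,h'\in\R$.

\noindent(H2). There is $\lambda\in\R$ such that $\lim_{h\to+\infty}[f(h+r)-f(h)]=\lambda r$ for all $r\in\R$.

\begin{Remark}
Both hypotheses hold for $\lambda u\log u$ and for $\lambda u\log(1+u)$. They hold with $\lambda=0$ for $u/(1+u)$ and for $u\log^\alpha(e+u)$, $\alpha<1$. Under (H1), equation \eqref{reg} has a unique global solution for each initial value in $\mathcal C$ (Lemma \ref{fixed}).
\end{Remark}

\begin{Theorem}\label{main1}
For each $\lambda\in\R$ there are random maps $\Phi^\lambda_{s,t}:\M\to\M$, $0\le s\le t$, measurable functions of the restriction of $Z$ to $[s,t]$, with the following property. Assume (H1) and (H2), and let $u^\e$ solve \eqref{reg} with $u^\e_0\in\mathcal C$ and $u_0^\e\to\mu$ in $\M$. Then, as $\e\to0$,
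\[
(Z^\e,u^\e)\longrightarrow(Z,u)\quad\text{in law},\qquad u_t=\Phi^\lambda_{0,t}(\mu),
\]
where the second component lies in $C(\R_+,\M_+(\R^2))$. The limit does not depend on $\varphi$, and it depends on $b$ only through $\lambda$.
\end{Theorem}

\begin{Theorem}\label{main2}
There is $T_*>0$, depending only on $\lambda$ and $\theta$, such that for every $\mu\in\M$ the process $u_t=\Phi^\lambda_{0,t}(\mu)$ is, up to modification, the unique renormalized solution on $[0,T_*]$. Moreover, for fixed $0\le s\le t$ and $K>0$, almost surely:

(a) $u_t=\Phi^\lambda_{s,t}(u_s)$;

(b) $\Phi^\lambda_{0,t}(K\mu)=K^{\exp(\lambda t)}\,\Phi^\lambda_{0,t}(\mu)$, and $\Phi^0$ is the linear flow;

(c) if $t>0$, then $u_t$ is singular with respect to Lebesgue measure.

\noindent If $\mu\ne0$, then $\PP(u_t\neq0)>0$ for every $t$.
\end{Theorem}

\begin{Remark}
The counterterm is necessary. Let $b(u)=\lambda u\log u$ with $\lambda\neq0$, and $S=S^{\e,1}_1(0)$. Omitting $c_\e$ multiplies $u^\e_t$ by $\exp\{(e^{\lambda t}-1)\E[S\log S]\}$. Here $\E[S\log S]\to\infty$, since $\E S=1$ and $S\to0$ in probability by \eqref{half} below. Signed solutions and nonlinear noise coefficients are not treated in this paper.
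\end{Remark}

\section{Preliminaries}
\subsection{A Gronwall-type lemma}
We write $\Q F$ for the integral of $F$ against a measure $\Q$. By convexity,
\begin{align}\label{convex}
\Q e^{|F_i|/r_i}\le K\ \text{ for all }i\quad\Longrightarrow\quad\Q\exp\Big(\sum_i|F_i|\Big/\sum_ir_i\Big)\le K,
\end{align}
and likewise with integrals in place of sums.

In the rest of this subsection $\Q$ is a probability measure. Put $\|F\|_\Psi=\inf\{r>0:\Q e^{|F|/r}\le2\}$. If $\Q e^{|F|/r}\le K$ with $K\ge2$, then $\|F\|_\Psi\le r\log_2K$. Given $\sigma$-fields $(\G_t)_{t\le T}$, put $\mathcal E_t(F)=\log\Q[e^F|\G_t]$. Jensen's inequality gives
\begin{align}\label{jensen}
e^{p|\mathcal E_t(F)|}\le\Q[e^{p|F|}\,|\,\G_t],\qquad p\ge1.
\end{align}
All processes are taken jointly measurable. This is possible in our applications, where the conditional expectations are Radon--Nikodym derivatives on $\R^2$ and hence limits of quotients over dyadic squares.

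\begin{Lemma}\label{gronwall}
Let $2|\lambda|T\le1$, $K\geq 2$ and $\sup_{t\le T}\Q e^{4|A_t|}\le K$. Then
\[
Y_t=\mathcal E_t\Big(A_t+\lambda\int_0^tY_s\,ds\Big),\qquad t\le T,
\]
has a unique solution in $\mathcal B_K=\{Y:\sup_t\Q e^{2|Y_t|}\le K\}$. The Picard iterates $Y^{(j)}$ started from $0$ lie in $\mathcal B_K$, and $\sup_t\|Y_t^{(j)}-Y_t\|_\Psi\le C_K^{j+1}/j!$.
\end{Lemma}
\begin{proof}
Let $Y\in\mathcal B_K$ and $F=A_t+\lambda\int_0^tY_sds$. The Cauchy--Schwarz inequality and \eqref{convex} give $\Q e^{2|F|}\le K$. By \eqref{jensen}, the Picard map $\mathcal T$ preserves $\mathcal B_K$.

Let $F'$ correspond to $Y'\in\mathcal B_K$, and put $r=2\|F-F'\|_\Psi$. We claim that $\|\mathcal E_t(F)-\mathcal E_t(F')\|_\Psi\le C_Kr$. For $r>1$ this holds because $\mathcal B_K$ is bounded. For $0<r\le1$, the convexity of $h(\tau)=\mathcal E_t(F'+\tau(F-F'))$ gives
\[
|h(1)-h(0)|\le r\max_\pm|h(\pm1/r)-h(0)|\le2r\,\mathcal E_t\big(|F'|+|F-F'|/r\big).
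\]
Since $\Q\exp\mathcal E_t(|F'|+|F-F'|/r)\le\sqrt{2K}$, the claim follows. Therefore
\[
\|(\mathcal TY)_t-(\mathcal TY')_t\|_\Psi\le C_K|\lambda|\int_0^t\|Y_s-Y'_s\|_\Psi\,ds.
\]
By Fatou's lemma $\mathcal B_K$ is complete for $\sup_t\|\cdot\|_\Psi$. Iterating the last inequality finishes the proof.
\end{proof}

\subsection{Estimates associated with the random heat kernel}
Here and in Section 4 we drop the superscript $\e$. For $0<\sigma<1$ we have $\|\rho\|_\sigma^2=\iint k_\sigma(x-y)\rho(dx)\rho(dy)$. The Bessel kernel $k_\sigma$ is positive, and comparable to $|x|^{2\sigma-2}$ for $|x|\le2$. In particular, the norm is monotone on nonnegative measures, and $|\rho|\le C\|\rho\|$ if $\rho\ge0$ is carried by a unit square.

\begin{Lemma}\label{second}
Let $0<t\le2$ and $0<\sigma\le1/3$. For finite signed measures $\rho,\nu$,
\begin{align}
\E(\rho Z_{0,t}\nu)^2&\le Ct^{-3}\|\rho\|_{1/3}^2\|\nu\|_{1/3}^2,\label{s1}\\
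\E\|\rho Z_{0,t}\|_\sigma^2&\le C_\sigma t^{-2}|\rho|\,\|\rho\|_\sigma.\label{s2}
\end{align}
If $\rho\ge0$ and $\phi\in C_b^2(\R^2)$, then
\begin{align}\label{s3}
\E\sup_{s\le t}|\rho Z_{0,s}\phi-\rho(\phi)|^2\le Ct^{3/4}\|\phi\|_{C^2}^2(|\rho|+\|\rho\|)^2.
\end{align}
\end{Lemma}
\begin{proof}
Put $V=\beta_\e R_\e$, $\mathcal H=\Delta+V$ and $G_\gamma=(\gamma-\Delta)^{-1}$. In the coordinates $(x+x')/2$ and $x-x'$, the kernel $\E[Z_{0,t}(x,y)Z_{0,t}(x',y')]$ is that of $e^{t\Delta/4}\otimes e^{t\mathcal H}$.

The kernel of $G_\gamma$ is $(2\pi)^{-1}K_0(\sqrt\gamma|x-y|)$, and $K_0(r)+\log r$ is bounded on bounded sets. Hence, for $\e^2\gamma\le1$, rescaling space by $\e$ turns $V^{1/2}G_\gamma V^{1/2}$ into
\[
\frac{\beta_\e}{2\pi}\Big[\big(|\log\e|-\tfrac12\log\gamma\big)R^{1/2}\otimes R^{1/2}+B\Big],\qquad\|B\|_{HS}\le C.
\]
So for a large fixed $\gamma_0\ge1$ and all small $\e$, we have $\|V^{1/2}G_{\gamma_0}V^{1/2}\|_{L^2\to L^2}\le1-|\log\e|^{-1}$. By monotonicity the same holds for all $\gamma\ge\gamma_0$. It follows that $\mathcal H\le\gamma_0$ and
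\[
(\gamma-\mathcal H)^{-1}-G_\gamma=\sum_{j\ge0}G_\gamma V^{1/2}(V^{1/2}G_\gamma V^{1/2})^jV^{1/2}G_\gamma.
\]
Since $\int V=\beta_\e\le C/|\log\e|$, we obtain
\begin{align}\label{res}
|\langle g,((\gamma-\mathcal H)^{-1}-G_\gamma)g'\rangle|\le C\|G_\gamma g\|_{L^\infty}\|G_\gamma g'\|_{L^\infty},\qquad\gamma\ge\gamma_0.
\end{align}
For $0\le s<1$, $G_{\gamma_0}$ maps $H^{-s}$ into $L^\infty\cap L^2$. So $(\gamma_0-\mathcal H)^{-1}:H^{-s}\to L^2$ is bounded uniformly in $\e$. By the spectral theorem, $(\gamma_0-\mathcal H)^2e^{t\mathcal H}$ has norm at most $Ct^{-2}$ on $L^2$. Thus
\begin{align}\label{semi}
|\langle g,e^{t\mathcal H}g'\rangle|\le C_st^{-2}\|g\|_s\|g'\|_s .
\end{align}

To prove \eqref{s1}, use \eqref{semi} with $s=2/3$, the bound $Ct^{-2/3}$ for $e^{t\Delta/4}:H^{-2/3}\to H^{2/3}$, and
\[
(1+|\zeta+\zeta'|^2)^{-2/3}(1+|\zeta-\zeta'|^2)^{-2/3}\le C(1+|\zeta|^2)^{-1/3}(1+|\zeta'|^2)^{-1/3}.
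\]

Let $\check\rho$ be the reflection of $\rho$. The left side of \eqref{s2} equals $\langle\rho*\check\rho,e^{t\mathcal H}k_\sigma\rangle$. Take $s\in(1-2\sigma,1)$. Then $\|k_\sigma\|_s<\infty$ and $\|\rho*\check\rho\|_s\le|\rho|\|\rho\|_s\le|\rho|\|\rho\|_\sigma$. So \eqref{semi} gives \eqref{s2}.

For $\rho\ge0$, the function $v(t)=\operatorname{Var}(\rho Z_{0,t}1)=\langle\rho*\check\rho,e^{t\mathcal H}1-1\rangle$ is nondecreasing. The series above has positive kernels, so \eqref{res} also holds for $g'=1$. With $\gamma=\gamma_0\vee t^{-1}$,
\[
v(t)\le C\gamma\int_0^\infty e^{-\gamma s}v(s)ds\le C\int\frac{|\hat\rho(\zeta)|^2}{\gamma+|\zeta|^2}d\zeta\le Ct^{3/4}\|\rho\|^2.
\]
Finally, $\rho Z_{0,t}\phi-\rho(\phi)-\frac12\int_0^t\rho Z_{0,s}\Delta\phi\,ds$ is a martingale. As $R\ge0$, its variance is at most $\|\phi\|_{L^\infty}^2v(t)$. Doob's inequality gives \eqref{s3}.
\end{proof}

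The right side of \eqref{s2} contains only the first power of $\|\rho\|_\sigma$. This allows us to remove that norm altogether from the first moment.

\begin{Lemma}\label{smooth}
Let $0<t\le2$ and $0<\sigma\le1/3$. For every finite signed measure $\rho$,
\begin{align}
\E\|\rho Z_{0,t}\|_\sigma&\le C_\sigma t^{-2}|\rho|,\label{f1}\\
\E\|\mathbf 1_{Q_k}Z_{0,t}(x,\cdot)\|_\sigma&\le C_\sigma t^{-2}e^{-c_\sigma|k-x|^2},\label{f2}\\
\sup_y\E|\rho Z_{0,t}(y)|&\le Ct^{-4}\|\rho\|_{1/3}.\label{f3}
\end{align}
\end{Lemma}
\begin{proof}
Let $n(t)=\E\|Z_{0,t}(0,\cdot)\|_\sigma$. Since $\E Z_{0,t}(0,y)^2\le e^{\beta_\e R_\e(0)t}p_t(y)^2$, the number $J=\sup_{t\le2}t^2n(t)$ is finite for each $\e$. Apply \eqref{s2} conditionally on $\nu=Z_{0,t/2}(0,\cdot)$, and use $\E|\nu|=1$:
\[
n(t)\le C_\sigma t^{-1}\E\big[|\nu|^{1/2}\|\nu\|_\sigma^{1/2}\big]\le C_\sigma t^{-1}n(t/2)^{1/2}.
\]
Hence $J\le2C_\sigma J^{1/2}$, so $J$ is bounded uniformly in $\e$. Linearity and translation invariance give \eqref{f1}.

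For $\nu\ge0$ carried by a unit square, H\"older's inequality gives $\|\nu\|_\sigma\le C_\sigma\|\nu\|_{\sigma/2}^\alpha|\nu|^{1-\alpha}$ with $\alpha=\frac{2-2\sigma}{2-\sigma}$. Together with \eqref{f1} and $\E Z_{0,t}(x,y)=p_t(x-y)$, this proves \eqref{f2}.

For \eqref{f3}, write $\rho Z_{0,t}(y)=\rho Z_{0,t/2}\nu$ with $\nu=Z_{t/2,t}(\cdot,y)$. This $\nu$ is independent of $Z_{0,t/2}$ and, by time reversal, has the law of $Z_{0,t/2}(y,\cdot)$. Apply \eqref{s1} conditionally on $\nu$, and then \eqref{f1}.
\end{proof}

\begin{Lemma}\label{ratio}
Let $\mu\neq0$, $[\mu]_a\le N$ and $z_s=\mu Z_{0,s}$. For $0<2\delta\le s\le1$,
\[
\E\Big[z_s(y)\exp\Big(\frac13\Big|\log\frac{z_s(y)}{S_s^\delta(y)}\Big|\Big)\Big]\le C_{a,N}\,\delta^{-3}e^{4a|y|/3}.
\]
\end{Lemma}
\begin{proof}
Put $\nu=Z_{s-\delta,s}(\cdot,y)$ and $S=S^\delta_s(y)=|\nu|$. Since $e^{|\log r|/3}\le r^{1/3}+r^{-1}$ and $\E S=1$, it suffices to bound $\E[z_s(y)^{4/3}S^{-1/3}]$.

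Let $\rho=\mathbf 1_{Q_k}\mu$ and $v_k=\rho Z_{0,s-\delta}\nu$, so that $z_s(y)=\sum_kv_k$. The heat kernel bound and \eqref{s1} give
\[
\E[v_k|\nu]\le C\delta^{-1}\|\rho\|S,\qquad\E[v_k^2|\nu]\le C\delta^{-3}\|\rho\|^2\|\nu\|^2.
\]
Hence $\E[v_k^{3/2}|\nu]\le C\delta^{-2}\|\rho\|^{3/2}S^{1/2}\|\nu\|$. By \eqref{f1}, $\E[v_k^{3/2}S^{-1/2}]\le C\delta^{-4}\|\rho\|^{3/2}$. Also $\E v_k\le C\delta^{-1}\|\rho\|e^{-c|k-y|^2}$. Therefore
\[
\E[v_k^{4/3}S^{-1/3}]\le(\E v_k)^{1/3}\big(\E[v_k^{3/2}S^{-1/2}]\big)^{2/3}\le C\delta^{-3}\|\rho\|^{4/3}e^{-c|k-y|^2}.
\]
Sum over $k$ by Minkowski's inequality in $L^{4/3}(S^{-1/3}d\PP)$.
\end{proof}

From now on $\psi(x)=e^{-2a|x|}$, and $|v|_\psi$ is the total variation norm of $\psi v$. The next lemma says that a quotient of two linear solutions can be read off from their local averages.

\begin{Lemma}\label{osc}
Let $0\le s<t\le1$, and let $0\le\rho\le\rho'$ be measures with $0<\rho'(\psi)<\infty$. Put $v=\rho Z_{s,t}$, $v'=\rho'Z_{s,t}$ and $g_\eta=P_\eta(P_\eta v/P_\eta v')$. Then
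\[
\E|v-g_\eta v'|_\psi\le\varpi(\eta)\rho'(\psi),\qquad\lim_{\eta\to0}\varpi(\eta)=0,
\]
where $\varpi$ depends on $a$ and $t-s$, but not on $\e,\rho,\rho'$.
\end{Lemma}
\begin{proof}
Take $s=0$ and $\rho'(\psi)=1$. All limits below are uniform in $\e,\rho,\rho'$. We first show that
\begin{align}
\lim_{h\to0}\E|\rho Z_{0,t+h}-\rho Z_{0,t/2}Z_{t/2+h,t+h}|_\psi&=0,\label{o1}\\
\lim_{\eta\to0}\E|\rho Z_{0,t+h}-\rho Z_{0,t}P_\eta Z_{t,t+h}|_\psi&=0\qquad(h\in(0,1]\text{ fixed}),\label{o2}
\end{align}
and the same for $\rho'$. Since $\psi(x+y)\le\psi(x)e^{2a|y|}$, linearity reduces both statements to a unit mass at the origin, with weight $e^{2a|y|}$. Each of the terms being compared then has a Gaussian mean. So it is enough that the expected absolute difference at $y$ tends to zero uniformly in $y$. By \eqref{f3}, this follows once we show that $\E\|\nu_h\|_{1/3}\to0$ and $\E\|\tilde\nu_\eta\|_{1/3}\to0$, where
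\[
\nu_h=Z_{0,t/2+h}(0,\cdot)-Z_{0,t/2}(0,\cdot),\qquad\tilde\nu_\eta=(1-P_\eta)Z_{0,t}(0,\cdot).
\]
By \eqref{f1}, $\E\|\tilde\nu_\eta\|_{1/3}\le C_t\eta^{1/24}$ and $\E\|\nu_h\|_{1/4}\le C_t$. Applying \eqref{s3} conditionally at time $t/2$ to the functions $e^{i\zeta\cdot x}$, and then \eqref{f1}, gives $\E\|\nu_h\|_4\le C_th^{3/8}$. Interpolation between $H^{-1/4}$ and $H^{-4}$ completes the proof of \eqref{o1} and \eqref{o2}.

Put $\mathcal D(v,v')=\int\psi\,v^2/v'$. On pairs $0\le v\le v'$ this functional is Lipschitz for $|\cdot|_\psi$. Multiplying $(\rho,\rho')$ by $Z_{0,t/2}Z_{t/2+h,t+h}$ gives a pair with the law of $(v,v')$. Hence
\[
\E\mathcal D(v,v')\le\E\mathcal D(vP_\eta Z_{t,t+h},\,v'P_\eta Z_{t,t+h})+o(1),
\]
where $o(1)$ tends to zero as $\eta\to0$ and then $h\to0$. For any nonnegative kernel $\mathsf K$, the Cauchy--Schwarz inequality gives $(v\mathsf K)^2/(v'\mathsf K)\le(v^2/v')\mathsf K$. Apply this to the pair $(P_\eta v,P_\eta v')$ and the independent kernel $Z_{t,t+h}$, and use $P_h\psi\le(1+C_a\sqrt h)\psi$. We get
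\[
\limsup_{\eta\to0}\ \sup_{\e,\rho,\rho'}\big[\E\mathcal D(v,v')-\E\mathcal D(P_\eta v,P_\eta v')\big]\le0.
\]
With $q=v/v'$ and $q_\eta=P_\eta v/P_\eta v'$, expanding the square gives
\[
\iint\psi(y)p_\eta(x-y)v'(x)\big(q(x)-q_\eta(y)\big)^2dxdy=\int\frac{v^2}{v'}P_\eta\psi-\mathcal D(P_\eta v,P_\eta v').
\]
So the expectation of the left side tends to zero. Replacing $\psi(y)$ by $\psi(x)$ changes it by at most $C_a\sqrt\eta$. The lemma follows from the Cauchy--Schwarz inequality and
\[
|v-g_\eta v'|(x)\le v'(x)\int p_\eta(x-y)|q(x)-q_\eta(y)|dy.\qedhere
\]
\end{proof}

\section{Moment estimates}
In this section only (H1) is assumed. Fix $T\le1$ and $u_0\in\mathcal C$ with $[u_0]_a\le N$. Let $u$ solve \eqref{reg}, and put $z_t=u_0Z_{0,t}$. With $\mathbf P_x$ denoting Wiener measure, the polymer measure is
\[
M_t(dX)=\exp\Big\{\sqrt{\beta_\e}\int_0^t\!\int\varphi_\e(X_s-y)W(ds,dy)-\tfrac12\beta_\e R_\e(0)t\Big\}\int u_0(x)\mathbf P_x(dX)\,dx.
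\]
Put $\psi_t=P_{T-t}\psi$, which is comparable to $\psi$ with constants depending on $a$. The size-biased measure
\[
\Q(d\omega,dX)=\psi(X_T)M_T(dX)\PP(d\omega)
\]
has mass $m=u_0(\psi_0)\le C_{a,N}$. If $F$ depends only on the noise and the path up to time $t$, then
\begin{align}\label{consist}
\Q F=\E M_t[F\psi_t(X_t)].
\end{align}
Let $\G_t$ be generated by $X_t$ and the noise up to time $t$. For a field $v$ we write $\bar v_s=v_s(X_s)$, and we define
\[
Y_t=\log\frac{\bar u_t}{\bar z_t},\qquad A_t=\int_0^t[f(\log\bar z_s)-c_\e]ds,\qquad\Lambda_t=\int_0^t[f(\log\bar u_s)-c_\e]ds.
\]
By Lemma \ref{fixed}, \eqref{consist} and (H1),
\begin{align}\label{fk}
u_t(\phi)=M_t[\phi(X_t)e^{\Lambda_t}],\qquad Y_t=\mathcal E_t(\Lambda_t),\qquad\Big|\frac{d}{dt}(\Lambda_t-A_t)\Big|\le L|Y_t|.
\end{align}

\begin{Lemma}\label{multi}
For $\delta\le1/2$ we have $|c_\e-c_\e(\delta)|\le CL\log(1/\delta)$. Moreover, for an interval $I\subset[\delta,T]$, let
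\[
B^\delta(I)=\int_I[f(\log\bar S_s^\delta)-c_\e(\delta)]ds.
\]
Then $\Q\exp\big(|B^\delta(I)|/(C_1L\delta^{1/3})\big)\le C_{a,N}$, where $C_1$ depends only on $\varphi$ and $\theta$.
\end{Lemma}
\begin{proof}
Given the noise on $[1-\delta,1]$, the conditional mean of $S_1^1(0)$ is $S^\delta_1(0)$. Hence
\begin{align}\label{cdiff}
c_\e-c_\e(\delta)=\E\big[S^1_1(0)\big(f(\log S_1^1(0))-f(\log S_1^\delta(0))\big)\big].
\end{align}
Lemma \ref{ratio} with $\mu=1$ and Jensen's inequality give the first assertion.

Consider the probability measure $\Q^0=m^{-1}\psi_0(X_0)M_T(dX)\PP(d\omega)$. By the Cameron--Martin theorem, under $\Q^0$ the path $X$ is a Brownian motion, and
\[
W^0(ds,dy)=W(ds,dy)-\sqrt{\beta_\e}\,\varphi_\e(X_s-y)\,dyds
\]
is a white noise independent of $X$. Since $\psi(X_T)/\psi_0(X_0)\le C_ae^{2a|X_T-X_0|}$,
\begin{align}\label{QQ0}
\Q|F|\le C_{a,N}(\Q^0F^2)^{1/2}.
\end{align}

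To a time interval, associate the increments of $X$ on it and the restriction of $W^0$ to it, recentred in space at the position of $X$ at the left endpoint. For disjoint intervals these pairs are independent under $\Q^0$, because white noise is translation invariant. The variable $\bar S^\delta_s$ is a function of the pair associated with any interval containing $[s-\delta,s]$. Translation invariance also gives, for Borel $G\ge0$,
\begin{align}\label{palm}
\Q^0G(\bar S^\delta_s,\bar S_s^{\delta/2})=\E\big[S_\delta^\delta(0)\,G\big(S_\delta^\delta(0),S_\delta^{\delta/2}(0)\big)\big].
\end{align}

It follows that
\[
\xi_s^\delta=f(\log\bar S^\delta_s)-f(\log\bar S_s^{\delta/2})-c_\e(\delta)+c_\e(\delta/2)
\]
is centred under $\Q^0$. By \eqref{palm} and Lemma \ref{ratio} with $\mu=1$, we have $\|\xi^\delta_s\|_\Psi\le CL\log(1/\delta)$, the norm being taken under $\Q^0$. Cut $I$ into consecutive intervals of length $\delta$, the last one possibly shorter. The integrals of $\xi^\delta$ over the even-numbered intervals are independent, and so are those over the odd-numbered ones. Bernstein's inequality, in the form $\|\sum_{i\le n}F_i\|_\Psi\le C\sqrt n\max_i\|F_i\|_\Psi$ for independent centred variables, gives
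\[
\Big\|\int_I\xi_s^\delta\,ds\Big\|_\Psi\le CL\delta^{1/2}\log(1/\delta).
\]
For fixed $\e$, $S^{\delta'}_{\delta'}(0)\to1$ in $L^2(\PP)$ as $\delta'\to0$. By \eqref{palm}, $B^{\delta'}(I)\to0$ in $L^1(\Q^0)$. Thus $B^\delta(I)=\sum_{j\ge0}\int_I\xi_s^{2^{-j}\delta}ds$, and $\|B^\delta(I)\|_\Psi\le CL\delta^{1/3}$. Now use \eqref{QQ0}.
\end{proof}

\begin{Lemma}\label{Abound}
There is $C_2$, depending only on $\varphi$ and $\theta$, such that
\[
\Q\exp\Big(\frac{|A_t-A_r|}{C_2L(t-r)^{1/3}}\Big)\le C_{a,N},\qquad0\le r<t\le T.
\]
\end{Lemma}
\begin{proof}
Let $h=t-r$. For $j\ge0$ put $I_j=r+(2^{-j-1}h,2^{-j}h]$ and $\delta_j=2^{-j-2}h$. For $s\in I_j$ put
\[
D_s=\Big(\big|\log(\bar z_s/\bar S_s^{\delta_j})\big|-9\log(1/\delta_j)\Big)_+.
\]
Lemma \ref{ratio} and \eqref{consist} give $\Q e^{D_s/3}\le C_{a,N}$. By (H1) and the first part of Lemma \ref{multi},
\[
|A_t-A_r|\le L\int_r^tD_s\,ds+\sum_j|B^{\delta_j}(I_j)|+CL\sum_j\delta_j\log(1/\delta_j).
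\]
The last sum is at most $Ch^{1/3}$. Apply \eqref{convex} and the second part of Lemma \ref{multi}.
\end{proof}

Define
\begin{align}\label{T0}
T_0=\min\{(2L)^{-1},(16C_2L)^{-3}\}.
\end{align}
This time does not depend on $a$ or $N$, which is what will allow us to iterate.

\begin{Theorem}\label{apriori}
For $0<t\le T\le T_0$,
\[
\Q e^{8|Y_t|}\le\Q e^{8|\Lambda_t|}\le C_{a,N},\qquad\E\,[u_t]_{3a}\le C_{a,N}\,t^{-2}.
\]
\end{Theorem}
\begin{proof}
Lemma \ref{Abound} gives $\Q e^{16|A_t|}\le C_{a,N}$. Let $\mathcal K$ be generated by $X_T$ and the whole noise, and put
\[
J=\frac1T\int_0^T\Q[e^{8|Y_t|}|\mathcal K]\,dt.
\]
By Lemma \ref{fixed}, $|Y_t|$ is at most a finite $\mathcal K$-measurable multiple of $1+\sup_s|X_s|$. Also $\Q[e^{j\sup_s|X_s|};|X_T|\le j]<\infty$ for every $j$. So $J<\infty$ almost everywhere.

For fixed noise the measure $M_T$ is Markovian, so $e^{Y_t}=\Q[e^{\Lambda_t}|\G_t\vee\mathcal K]$. Using \eqref{jensen}, \eqref{fk}, Jensen's inequality in time and $2LT\le1$, we get
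\[
\Q[e^{8|Y_t|}|\mathcal K]\le\Q[e^{8|\Lambda_t|}|\mathcal K]\le\Q[e^{16|A_t|}|\mathcal K]^{1/2}J^{1/2}.
\]
Averaging over $t$ gives $J\le T^{-1}\int_0^T\Q[e^{16|A_t|}|\mathcal K]dt$. So $\Q J\le C_{a,N}$, and integrating the last display proves the first assertion.

Put $w=u_t/z_t$. H\"older's inequality with exponents $7$ and $7/6$, applied to the double integral with kernel $|x-y|^{-3/2}$, gives
\[
\|\mathbf 1_{Q_k}u_t\|\le C\Big(\int_{Q_k}w^7z_t\Big)^{1/7}\|\mathbf 1_{Q_k}z_t\|_{1/8}^{6/7}.
\]
The first assertion gives $\E\int_{Q_k}w^7z_t\le C_{a,N}e^{2a|k|}$. By \eqref{f2}, $\E\|\mathbf 1_{Q_k}z_t\|_{1/8}\le C_{a,N}t^{-2}e^{a|k|}$. Hence $\E\|\mathbf 1_{Q_k}u_t\|\le C_{a,N}t^{-2}e^{2a|k|}$. Multiply by $e^{-3a|k|}$ and sum over $k$.
\end{proof}

\section{Existence of the limit}
Assume (H1) and (H2), and fix a sequence $\e_n\to0$. Objects attached to $\e_n$ now carry an index $n$, and symbols without it refer to the SHF. Fix a smooth compactly supported probability density $\chi$ and put $\chi_\eta=\eta^{-2}\chi(\cdot/\eta)$. Then
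\begin{align}\label{moll}
\|\rho-\rho*\chi_\eta\|_{1/3}\le C\eta^{1/12}\|\rho\|.
\end{align}

\begin{Lemma}\label{tight}
The laws of $u^n$, over all $n$ and all initial values in $\mathcal C$ with $[u_0]_a\le N$, are tight in $C([0,T_0],\M_+(\R^2))$.
\end{Lemma}
\begin{proof}
Take $T=T_0$. It suffices to treat $u^n_t(\phi)$ for $\phi\in C_c^2$. By Lemma \ref{Abound}, Theorem \ref{apriori} and \eqref{fk},
\[
\Q_n|e^{\Lambda^n_t}-e^{\Lambda^n_r}|^4\le C_{a,N}|t-r|^{4/3}.
\]
Let $\Xi_h$ be the modulus of continuity of $e^{\Lambda^n}$ at scale $h$. Kolmogorov's criterion gives $\Q_n\Xi_h\to0$ uniformly as $h\to0$. For $t\in[r,r+h]$,
\begin{align*}
|u^n_t(\phi)-u^n_rZ^n_{r,t}\phi|&=\big|M^n_t[\phi(X_t)(e^{\Lambda^n_t}-e^{\Lambda^n_r})]\big|\\
&\le C_{a,\phi}\,\E\big[M_T^n[\Xi_h\psi(X_T)]\,\big|\,W|_{[0,t]}\big].
\end{align*}
By Doob's inequality, it remains to prove tightness of $t\mapsto u_r^nZ^n_{r,t}\phi$ for each fixed $r$. By conditioning and Theorem \ref{apriori}, it is enough to consider $t\mapsto\rho Z^n_{0,t}\phi$ for deterministic $\rho\ge0$ with $[\rho]_{3a}$ bounded.

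For $\nu\ge0$ the process $t\mapsto\nu Z^n_{s,t}P_{T-t}(\psi^2)$ is a martingale. So a perturbation at time $s$ that is small in mean in $L^1(\psi^2dx)$ has, with high probability, a uniformly small effect on $[s,T]$. We may therefore assume that $\rho$ is carried by a fixed compact set. On a short interval $[0,s]$ the oscillation is controlled by \eqref{s3}. On $[s,T]$ we may replace $\rho$ by $\rho*\chi_\eta$, by \eqref{f3} and \eqref{moll}. For fixed $\eta$ these functions are bounded and equicontinuous, with a common compact support. So (F1) gives tightness.
\end{proof}

Now let $u^n_0\in\mathcal C$ converge vaguely to $\mu$, with $[u_0^n]_a\le N$. By (F1) and Skorokhod's theorem, we use a separate copy of the noise for each $n$ and assume that $Z^n\to Z$ almost surely.

\begin{Lemma}\label{polymer}
For $t\le1$ there is a random measure $M_t$ on $C([0,t],\R^2)$, determined by $\mu$ and $Z|_{[0,t]}$, such that $M^n_t[F\psi(X_t)]\to M_t[F\psi(X_t)]$ in $L^1(\PP)$ for every bounded continuous $F$.
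\end{Lemma}
\begin{proof}
Let $\rho_n\ge0$ be random measures on a fixed compact set, with $\rho_n$ depending on the $n$-th noise up to time $r$. Suppose that $\sup_n\E\|\rho_n\|<\infty$ and that $\rho_n\to\rho$ weakly in probability. For $s>r$ and $\phi\in C_c$, \eqref{s1} and \eqref{moll} give
\[
\sup_n\E|(\rho_n-\rho_n*\chi_\eta)Z^n_{r,s}\phi|=O(\eta^{1/12}).
\]
For fixed $\eta$, $(\rho_n*\chi_\eta)Z^n_{r,s}\phi\to(\rho*\chi_\eta)Z_{r,s}\phi$ in probability. Hence $\rho_nZ^n_{r,s}$ converges vaguely in probability to $\rho Z_{r,s}:=\lim_{\eta\to0}(\rho*\chi_\eta)Z_{r,s}$. By \eqref{f1}, its product with a nonnegative function in $C_c$ satisfies the same assumptions at time $s$.

By induction, $M_t^n[\prod_{i=0}^jg_i(X_{t_i})]$ converges in probability for $0=t_0<\dots<t_j=t$ and $g_i\in C_c$. The limit depends only on $\mu$ and $Z|_{[0,t]}$. These variables are bounded in $L^2$ by \eqref{s1}. Finally, $\E M_t^n$ is Wiener measure with initial measure $u_0^n$, so the measures $\psi(X_t)\E M^n_t$ are bounded and tight. Hence the random measures $\psi(X_t)M^n_t$ are tight and their masses are uniformly integrable. The lemma follows.
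\end{proof}

Fix $T\le1$ and define $\Q$ from $M_T$ as in Section 4. Assume for now that $\mu\ne0$, so that $m_n\to m>0$. By Lemma \ref{polymer}, the image of $\Q_n$ under $(Z^n,X)$ converges weakly to the image of $\Q$ under $(Z,X)$, and \eqref{consist} passes to the limit. Put $\G_t=\sigma(Z|_{[0,t]},X_t)$.

Let $F\in L^1(\Q)$ be a function of $(Z,X)$. We write $F_n\sto F$ if
\[
\Q_n|F_n-G(Z^n,X)|\to\Q|F-G(Z,X)|\quad\text{for all bounded continuous }G.
\]
Equivalently, $G$ can be chosen so that both $\Q|F-G|$ and $\limsup_n\Q_n|F_n-G|$ are as small as we wish. This convergence is linear, is stable under multiplication by bounded continuous functions of $(Z^n,X)$, and implies convergence of laws and of means. It also has the following properties.

\smallskip
\noindent(P1) If $F^j_n\sto F^j$ for each $j$ and $\lim_j\limsup_n\Q_n|F_n-F_n^j|=0$, then $F^j$ has a limit $F$ in $L^1(\Q)$ and $F_n\sto F$.

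\noindent(P2) If $F_n\sto F$, $h$ is continuous with values in $[-\infty,\infty]$, and $\sup_n\Q_n[h(F_n)^2]<\infty$, then $h(F_n)\sto h(F)$.

\noindent(P3) If $F_n(s)\sto F(s)$ for all $s$ in a bounded interval and $\sup_{n,s}\Q_n|F_n(s)|<\infty$, then $\int F_n(s)ds\sto\int F(s)ds$.
\smallskip

Here (P1) follows from the triangle inequality and (P2) by truncation. For (P3), approximate $F$ in $L^1(ds\times\Q)$ by step functions of $s$ with bounded continuous values, and use dominated convergence.

\begin{Lemma}\label{cond}
(a) For $2\delta\le t\le T$, we have $z_t\ll S_t^\delta$ a.s., and
\[
\log(\bar z^n_t/\bar S_t^{n,\delta})\sto\log\frac{dz_t}{dS^\delta_t}(X_t).
\]
(b) Let $0<t\le T$. If $F_n\sto F$ and $F$ depends only on $Z|_{[0,t]}$ and $X|_{[0,t]}$, then $\Q_n[F_n|\G^n_t]\sto\Q[F|\G_t]$.
\end{Lemma}
\begin{proof}
Let $s<t$, and let $0\le\rho_n\le\rho'_n$ depend on the $n$-th noise up to time $s$, with $\E\rho_n'(\psi)$ bounded. Put $v_n=\rho_nZ^n_{s,t}$ and $v_n'=\rho_n'Z^n_{s,t}$. Suppose that $v_n'\ge z^n_t$ and that $(\psi v_n,\psi v_n')\to(\psi v,\psi v')$ weakly in probability. We claim that
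\begin{align}\label{RN}
\frac{v_n}{v_n'}(X_t)\sto\frac{dv}{dv'}(X_t).
\end{align}
Form $g^n_\eta$ and $g_\eta$ from these pairs as in Lemma \ref{osc}, with $g_\eta=0$ if $v'=0$. On $\{v'\ne0\}$, $g^n_\eta\to g_\eta$ locally uniformly in probability. The event $\{v'=0\}$ is $\Q$-null, and its $\Q_n$-measure tends to zero by Lemma \ref{polymer}. Approximating the $Z$-measurable random function $g_\eta$ by continuous functions of $Z$, we obtain $g_\eta^n(X_t)\sto g_\eta(X_t)$.

Lemma \ref{osc} gives $\sup_n\E|v_n-g^n_\eta v_n'|_\psi=O(\varpi(\eta))$. By Fatou's lemma and lower semicontinuity of total variation, also $\E|v-g_\eta v'|_\psi=O(\varpi(\eta))$. Since $z^n_t\le v'_n$, formula \eqref{consist} shows that the two sides of \eqref{RN} are within $O(\varpi(\eta))$ of $g^n_\eta(X_t)$ in $L^1(\Q_n)$ and of $g_\eta(X_t)$ in $L^1(\Q)$, respectively. Now (P1) proves \eqref{RN}.

For (a), take $s=t-\delta$, $v_n=z^n_t$ and $v_n'=z_t^n+S^{n,\delta}_t$. Apply (P2) with $h(q)=\log\frac q{1-q}$; the moment bound is Lemma \ref{ratio}. In particular $q=dz_t/d(z_t+S_t^\delta)$ satisfies $q<1$, $z_t$-almost everywhere. So $z_t\ll S^\delta_t$, with density $q/(1-q)$.

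For (b), conditional expectations are contractions in $L^1$. By density and (P1), it suffices to treat
\[
F_n=\Gamma(Z^n|_{[0,t]})\prod_ig_i(X_{t_i}),
\]
with $\Gamma$ bounded and continuous, $g_i$ continuous with values in $[0,1]$, and $t_i<t$. By \eqref{consist}, $\Q_n[F_n|\G^n_t]=\Gamma\cdot(v_n/z^n_t)(X_t)$, where $v_n$ is the marginal at time $t$ of $\prod_ig_i(X_{t_i})M_t^n$. The same formula holds in the limit. Apply \eqref{RN} with $s=\max_it_i$.
\end{proof}

The next lemma is the only place where (H2) is used.

\begin{Lemma}\label{source}
For $0<t\le T$ the limit
\[
\mathcal A_t=\lim_{\delta\to0}\int_{2\delta}^t\Big[\log\frac{dz_s}{dS_s^\delta}(X_s)-\kappa(\delta)\Big]ds
\]
exists in $L^1(\Q)$. If $T\le T_0$, then $\hat A^n_t:=\Lambda^n_t-\lambda\int_0^tY^n_sds\sto\lambda\mathcal A_t$.
\end{Lemma}
\begin{proof}
Split the noise into two independent parts. This exhibits the linear solution at a smaller coupling as a conditional expectation of the one at a larger coupling. By Jensen's inequality and (F2), $\limsup_n\E[S^{n,\delta}_\delta(0)^{1/2}]\le(1-\hat\beta^2)^{1/8}$ for every $\hat\beta<1$. Thus
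\begin{align}\label{half}
\E\big[S^{n,\delta}_\delta(0)^{1/2}\big]\to0.
\end{align}
By \eqref{palm} and \eqref{QQ0}, $\Q_n(\bar S_s^{n,\delta}\le r)\to0$ for every $r$. By Lemma \ref{ratio}, the same holds for $\bar z^n_s$.

By (H1), the convergence in (H2) is locally uniform in $r$. Together with the moment bound of Lemma \ref{ratio}, this gives, for $s\ge2\delta$,
\begin{align}\label{lin}
\Q_n\big|f(\log\bar z^n_s)-f(\log\bar S_s^{n,\delta})-\lambda\log(\bar z^n_s/\bar S^{n,\delta}_s)\big|\to0.
\end{align}
Use this first with $u^n_0=1$ and $s=T=1$. Then \eqref{cdiff}, Lemma \ref{cond}(a) and translation invariance give $c_{\e_n}-c_{\e_n}(\delta)\to\lambda\kappa(\delta)$.

For general initial values, write
\begin{align*}
A^n_t={}&A^n_{2\delta}+B^{n,\delta}([2\delta,t])\\
&+\int_{2\delta}^t\big[f(\log\bar z_s^n)-f(\log\bar S_s^{n,\delta})-c_{\e_n}+c_{\e_n}(\delta)\big]ds.
\end{align*}
The first two terms are $O(\delta^{1/3})$ in $L^1(\Q_n)$, uniformly in $n$, by Lemmas \ref{multi} and \ref{Abound}. By \eqref{lin}, Lemma \ref{cond}(a) and (P3), the last term converges in the sense of $\sto$ to $\lambda$ times the integral in the statement. Taking $f(h)=h$, (P1) shows that $\mathcal A_t$ exists. For general $f$ it gives $A^n_t\sto\lambda\mathcal A_t$.

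Finally,
\[
\hat A^n_t-A^n_t=\int_0^t\big[f(\log\bar z^n_s+Y^n_s)-f(\log\bar z^n_s)-\lambda Y^n_s\big]ds.
\]
Since $\bar z^n_s\to\infty$ in measure, (H2) and Theorem \ref{apriori} show that this tends to zero in $L^1(\Q_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Step 1: short times.} Take $T=T_0$ and note that $|\lambda|\le L$. By \eqref{fk},
\[
Y^n_t=\mathcal E^n_t\Big(\hat A^n_t+\lambda\int_0^tY^n_s\,ds\Big).
\]
By Theorem \ref{apriori}, there is $K$ such that $e^{4|\hat A^n_t|}$ and $e^{2|Y^n_t|}$ have means at most $K$ under $\Q_n/m_n$. By Lemma \ref{source} and Fatou's lemma, the same bound holds for $e^{4|\lambda\mathcal A_t|}$ under $\Q/m$. Lemma \ref{gronwall} gives a unique $Y\in\mathcal B_K$ with
\begin{align}\label{Yeq}
Y_t=\mathcal E_t\Big(\lambda\mathcal A_t+\lambda\int_0^tY_s\,ds\Big).
\end{align}
By induction, using Lemmas \ref{source} and \ref{cond}(b) together with (P2) and (P3), the Picard iterates satisfy $Y_t^{n,(j)}\sto Y^{(j)}_t$. The error bound in Lemma \ref{gronwall} is uniform in $n$. So (P1) and (P2) give $e^{Y^n_t}\sto e^{Y_t}$.

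Since $Y_t$ is $\G_t$-measurable, we can write $e^{Y_t}=w_t(X_t)$, with $w_t$ determined by $Z|_{[0,t]}$. Define $\Phi^\lambda_{0,t}(\mu)=u_t=w_tz_t$. For bounded continuous $G=G(Z|_{[0,t]},x)$, formula \eqref{consist} gives
\[
\lim_n\E\int\psi_t\,|u^n_t-G(Z^n,\cdot)z^n_t|\,dx=\E\int\psi_t\,|w_t-G(Z,\cdot)|\,dz_t.
\]
The right side can be made arbitrarily small. With Lemma \ref{polymer}, this shows that $u_t^n\to u_t$ vaguely in probability. If $\mu=0$, then Theorem \ref{apriori} gives $\E u^n_t(\psi_t)\le C_{a,N}m_n^{7/8}\to0$, and we set $\Phi^\lambda_{0,t}(0)=0$.

Equation \eqref{Yeq} involves neither $\varphi$, nor the sequences $\e_n$ and $u_0^n$, nor any feature of $b$ other than $\lambda$. The limit does not depend on the weight $\psi$ either, since $u^n$ does not.

\emph{Step 2: dependence on the initial value.} The sets $\{[\mu]_a\le N\}$ are vaguely compact. Indeed, their elements have locally bounded mass, the norm is lower semicontinuous, and measures of locally finite norm do not charge lines. Thus Theorem \ref{apriori} gives $u_t\in\M$.

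Let $\mu_j\to\mu$ in one of these sets. Apply Step 1 to $\mu_j*\varphi_{\e_j}+\e_j$, with $\e_j\to0$ fast enough. We find that $(Z,\Phi^\lambda_{0,t}(\mu_j))\to(Z,\Phi^\lambda_{0,t}(\mu))$ in law. The second components are functions of $Z$, so they converge in probability. Being continuous in probability on each of these sets, $\Phi^\lambda_{0,t}$ has a version that is jointly measurable in $(\mu,Z)$. Define $\Phi^\lambda_{s,t}$ for $t-s\le T_0$ by a time shift.

\emph{Step 3: all times.} Suppose that $(Z^n,u^n_s)\to(Z,u_s)$ in law, that $u_s$ is a function of $Z|_{[0,s]}$, and that $[u^n_s]_a$ is tight for some $a$. The function $u^n_s$ lies in $\mathcal C$ and is independent of the noise after time $s$. Step 1 holds for every convergent sequence of initial values. So we may condition on the past and obtain, for $s\le t\le s+T_0$,
\[
(Z^n,u_t^n)\to(Z,\Phi^\lambda_{s,t}(u_s))\quad\text{in law}.
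\]
By Theorem \ref{apriori}, $[u^n_t]_{3a}$ is tight. Since $T_0$ does not depend on $a$ or $N$, induction reaches every time, and it defines $\Phi^\lambda_{s,t}$ by composition. The result does not depend on the partition, because $u^n$ does not. In particular, two choices of $(b,\varphi)$ with the same $\lambda$ give the same maps, as we see by using the smaller of the two values of $T_0$.

All the limits are functions of $Z$, so the convergence holds jointly at finitely many times. Lemma \ref{tight}, applied conditionally on each interval of length $T_0$, gives tightness in $C(\R_+,\M_+(\R^2))$.
\end{proof}

\section{Uniqueness of renormalized solutions}
\begin{proof}[Proof of Theorem \ref{main2}]
Take $b(u)=\lambda u\log u$ and any fixed mollifier, and let $T=T_*$ be the time \eqref{T0}. We may assume $\mu\ne0$.

Let $u$ satisfy (i) of Definition \ref{def}, and take $a$ large. Then $Y_t=\log w_t(X_t)$ belongs to $\mathcal B_K$ under $\Q/m$ for all large $K$. By Lemma \ref{cond}(a) and the chain rule,
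\[
\log\frac{du_s}{dS^\delta_s}(X_s)=Y_s+\log\frac{dz_s}{dS_s^\delta}(X_s).
\]
By Lemma \ref{source}, the limit in \eqref{limit} exists and equals $\mathcal A_t+\int_0^tY_sds$. In view of \eqref{consist}, equation \eqref{limit} for all $\phi$ is then equivalent to \eqref{Yeq}. So the process constructed in Section 5 is a renormalized solution. Any two renormalized solutions give solutions of \eqref{Yeq} in a common set $\mathcal B_K$, and these coincide by Lemma \ref{gronwall}.

Assertion (a) was obtained in Step 3. For our choice of $b$, if $u^\e$ solves \eqref{reg}, then so does $K^{\exp(\lambda t)}u^\e_t$. For $\lambda=0$, equation \eqref{reg} is the linear equation. This proves (b).

Choose $s<t$ with $t-s\le T_*$. Conditionally on $u_s$, the measure $u_t$ is equivalent to $u_sZ_{s,t}$. By Lemma \ref{cond}(a), the latter is absolutely continuous with respect to $S_t^{(t-s)/2}$. So (F3) gives (c). The conditional mean of $u_sZ_{s,t}$ is $u_sP_{t-s}$, and the last assertion follows by induction.
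\end{proof}

\section{Appendix}
Here $\e$ is fixed and constants may depend on it. By a solution of \eqref{reg} we mean a positive adapted continuous field, with two continuous space derivatives for $t>0$, that satisfies \eqref{reg} at each $x$ and for which, almost surely,
\begin{align}\label{growth}
\sup_{t\le T}\sup_x\frac{|\log u_t(x)|}{1+|x|}<\infty\quad\text{for all }T.
\end{align}

\begin{Lemma}\label{fixed}
Under (H1), equation \eqref{reg} has a unique solution for every $u_0\in\mathcal C$. It satisfies $u_t(\phi)=M_t[\phi(X_t)e^{\Lambda_t}]$ for $\phi\in C_c(\R^2)$, in the notation of Section 4.
\end{Lemma}
\begin{proof}
Put $\Theta=\sqrt{\beta_\e}W_\e-\frac12\beta_\e R_\e(0)t$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Gaussian field $\Theta$ is smooth and stationary in space. Almost surely, on $[0,T]$ it and its space derivatives are locally H\"older continuous and $O(\langle x\rangle^{1/4})$. By It\^o's formula, \eqref{reg} is equivalent to the following equation for $v=e^{-\Theta}u$, which we solve for fixed $\omega$:
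\[
\partial_tv=\tfrac12e^{-\Theta}\Delta(e^\Theta v)+\big[f(\log v+\Theta)-c_\e\big]v.
\]
For $g=\log v$ it reads
\[
\partial_tg=\tfrac12\Delta(g+\Theta)+\tfrac12|\nabla(g+\Theta)|^2+f(g+\Theta)-c_\e .
\]
Choose $K$ with $|\log u_0|\le K\langle x\rangle$, and put $g_\pm=\pm e^{(L+1)t}(K\langle x\rangle+K')$. At $g_\pm$ the right side has absolute value at most $L|g_\pm|+C_{K,L,T,\omega}\langle x\rangle^{1/2}$, with a constant independent of $K'$. So for large $K'$, $g_+$ is a supersolution and $g_-$ is a subsolution. Solving between these barriers on increasing balls and using interior Schauder estimates gives a solution satisfying \eqref{growth}.

The difference of two solutions $v$ grows at most exponentially, and it solves a linear equation whose coefficients grow at most linearly. It vanishes by the maximum principle for the Cauchy problem \cite[Chapter 2, Section 4]{Fr}. Uniqueness also gives adaptedness. The case $f=0$ gives \eqref{growth} for $z$.

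The same substitution identifies $e^{-\Theta(t,y)}Z_{s,t}(x,y)e^{\Theta(s,x)}$ as the fundamental solution of $\partial_t-\frac12e^{-\Theta}\Delta e^\Theta$. With $U=f(\log u)-c_\e$, Duhamel's formula gives
\[
u_t=u_0Z_{0,t}+\int_0^t(U_su_s)Z_{s,t}\,ds.
\]
Iterating $j$ times gives the first $j$ terms of the exponential series for $M_t[\phi(X_t)e^{\Lambda_t}]$. Put $X^*=1+\sup_{s\le t}|X_s|$. By \eqref{growth} for $u$ and $z$, the remainder is at most
\[
M_t\big[|\phi(X_t)|\,e^{C_\omega X^*}(C_\omega X^*)^j/j!\big].
\]
This tends to zero almost surely, because $\E M_t[|\phi(X_t)|e^{kX^*}]<\infty$ for every $k$.
\end{proof}

\end{document}
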